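\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}

\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nk}{\left\lfloor\frac{n}{k}\right\rfloor}

\begin{document}

\title{The exact clique number of the xor-square of large Kneser graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Write $f_\ell(n,k)$ for the size of a largest clique in the $\ell$-th xor-power of the Kneser graph $KG(n,k)$.
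F\"uredi, Imolay, and Schweitzer estimated $f_2(n,k)-\lfloor n/k\rfloor$ for large $n$ within a factor tending to $2$ as $k\to\infty$, and conjectured that it equals $\frac k2\binom{2k}{k}-k$.

We prove this conjecture for every $k$. In fact we determine $f_2(n,k)$ for all $k\ge2$ and $n\ge \frac{k^2}{2}\binom{2k}{k}$, which gives the exact threshold from which the conjectured formula holds.

Their second conjecture, that $f_\ell(n,k)$ has order $n^{\lfloor\log_2(\ell+1)\rfloor}$ for large fixed $k$, is false. We show that $f_5(n,k)$ and $f_6(n,k)$ have order $n^3$ for each $k\ge4$, and that the true exponent exceeds the conjectured one by an amount tending to infinity with $\ell$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Kneser graphs}
The vertices of the Kneser graph $KG(n,k)$ are the $k$-subsets of an $n$-element base set, and two of them are adjacent if they are disjoint. Its independence number is given by the Erd\H os--Ko--Rado theorem~\cite{EKR} and its chromatic number by a theorem of Lov\'asz~\cite{Lovasz}. Its clique number is simply $\lfloor n/k\rfloor$. Cliques become much harder to understand once we pass to xor-products, and these are the subject of this article.

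\subsection{The xor-product}
The \emph{xor-product} of the graphs $G_1,\dots,G_\ell$ has vertex set $V(G_1)\times\dots\times V(G_\ell)$, and two vertices are joined if they are adjacent in an odd number of coordinates. It was studied by Thomason~\cite{Thomason} and by Alon and Lubetzky~\cite{AL}. We write $f_\ell(n,k)$ for its clique number when every factor is $KG(n,k)$.

The problem of determining $f_2(n,k)$ was posed by Katona, see~\cite{IKS}. Imolay, Kocsis, and Schweitzer~\cite{IKS} proved that the quantities
$$
c(k):=\sup_{n\ge k}\left\{f_2(n,k)-\nk\right\}
\quad\text{and}\quad
c_\infty(k):=\limsup_{n\to\infty}\left\{f_2(n,k)-\nk\right\}
$$
are finite, and that $f_2(n,2)=\lfloor n/2\rfloor+4$ for large $n$. F\"uredi, Imolay, and Schweitzer~\cite[Theorem~1.1]{FIS} obtained
$$
\frac k2\binom{2k}{k}-k\le c_\infty(k)\le c(k)\le(1+o(1))\,k\binom{2k}{k}.
$$
They conjectured~\cite[Conjecture~1.2]{FIS} that for each $k$ and all sufficiently large $n$,
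\begin{equation}\label{eq:conj}
f_2(n,k)=\nk+\frac k2\binom{2k}{k}-k.
\end{equation}
This was known only for $k=1$, where $f_2(n,1)=n$, and for $k=2$. Our main result proves it in general. Throughout the article we put
$$m:=\frac12\binom{2k}{k}.$$

\begin{Th}\label{th:main}
For all $k\ge2$ and $n\ge mk^2$,
\begin{equation}\label{eq:exact}
f_2(n,k)=\max\left\{2mk,\ \nk+(m-1)k\right\}.
\end{equation}
Moreover, for all $n\ge k\ge2$,
\begin{equation}\label{eq:alln}
f_2(n,k)\le\nk+mk.
\end{equation}
\end{Th}

Theorem~\ref{th:main} is proved in Section~\ref{sec:two}. Comparing the two terms in~\eqref{eq:exact}, we see that~\eqref{eq:conj} holds for every $n\ge(m+1)k^2$ and fails for $mk^2\le n<(m+1)k^2$. Equality holds in~\eqref{eq:alln} at $n=mk^2$. Therefore, for every $k\ge2$,
$$
c(k)=\frac k2\binom{2k}{k}
\qquad\text{and}\qquad
c_\infty(k)=\frac k2\binom{2k}{k}-k.
$$
In particular the equality $c(k)=c_\infty(k)$, raised as a possibility in~\cite{FIS}, holds only for $k=1$.

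\subsection{Higher powers of Kneser graphs}
For general $\ell$ and $k\ge\lfloor\log_2(\ell+1)\rfloor$, it was shown in~\cite[Theorem~1.4]{FIS} that
\begin{equation}\label{eq:old}
\nk^{\lfloor\log_2(\ell+1)\rfloor}\le f_\ell(n,k)\le 2^{\lfloor\ell/2\rfloor}\,\lfloor\ell/2\rfloor!\;n^{\lfloor(\ell+1)/2\rfloor}.
\end{equation}
The two exponents agree for $\ell\le4$. According to~\cite[Conjecture~1.5]{FIS}, the lower one should be correct for every $\ell$ once $k$ is large. We show that in the first two open cases it is the upper one that is correct.

\begin{Th}\label{th:powers}
For each fixed $k\ge4$,
\begin{equation}\label{eq:cubic}
f_5(n,k)=\Theta(n^3)\qquad\text{and}\qquad f_6(n,k)=\Theta(n^3).
\end{equation}
More generally, let $a,b\ge0$ be integers, not both zero. If $\ell\ge6^a2^b-1$ and $n\ge k\ge4a+b$, then
\begin{equation}\label{eq:powers}
f_\ell(n,k)\ge\nk^{3a+b}.
\end{equation}
\end{Th}

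The case $a=0$ of~\eqref{eq:powers} is the lower bound in~\eqref{eq:old}. Taking $a=\lfloor\log_6(\ell+1)\rfloor$ gives an exponent larger than $1.16\log_2(\ell+1)-3$. The proof is in Section~\ref{sec:powers}.

\subsection{Semi-intersecting families}
As in~\cite{FIS,IKS}, we describe cliques as set systems.

\begin{Def}
Let $A_1,\dots,A_\ell$ be pairwise disjoint $n$-element sets. A family $\cS$ of subsets of their union is \emph{$\ell$-semi-intersecting} with parameters $n$ and $k$ if
\begin{itemize}
\item every member of $\cS$ has exactly $k$ elements in each $A_i$, and
\item for any two distinct members $S,T$, the number of indices $i$ with $S\cap T\cap A_i=\emptyset$ is odd.
\end{itemize}
\end{Def}

Identifying $S$ with the vertex $(S\cap A_1,\dots,S\cap A_\ell)$ shows that the largest such family has $f_\ell(n,k)$ members.

\section{Determining $f_2(n,k)$}\label{sec:two}

In this section $k\ge2$ and $\ell=2$, the base sets are $A$ and $B$, and $\cS$ is a non-empty $2$-semi-intersecting family. Thus two distinct members of $\cS$ meet in exactly one of $A$ and $B$. For a point $y$ let $\cS_y$ be the family of members containing $y$, and let $d(y):=|\cS_y|$ be the \emph{degree} of $y$. If $y\in B$, then the members of $\cS_y$ are pairwise disjoint in $A$, and vice versa.

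The upper bounds use random orderings of $A$. This method goes back to Katona's proof~\cite{Katona} of the set-pair theorem of Bollob\'as~\cite{Bollobas}. In~\cite{FIS} it is applied, with inclusion-exclusion, to a greedily chosen subfamily of $\cS$. We add two ideas. The first is an inequality for a single ordering which involves the whole family (Lemma~\ref{le:order}); it saves the factor $2$. The second is a non-uniform distribution on the orderings (Lemma~\ref{le:transversal}); it produces the term $-k$.

\subsection{Lower bound constructions}\label{ss:lower}
Let $n\ge mk^2$. We describe a family for each of the two terms in~\eqref{eq:exact}. The second is the construction of~\cite[Section~2.1]{FIS}, and the first is a small variation of it.

Fix a $2k$-subset of $A$ and let $\{P_1,Q_1\},\dots,\{P_m,Q_m\}$ be its partitions into two $k$-sets. Place $m$ pairwise disjoint $k\times k$ grids $\Gamma_1,\dots,\Gamma_m$ in $B$. For each $i$ take the $2k$ sets
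$$
P_i\cup(\text{a row of }\Gamma_i),\qquad Q_i\cup(\text{a column of }\Gamma_i).
$$
Two of these sets are disjoint in $A$ exactly when they come from a row and a column of the same grid, and this is also exactly when they meet in $B$. Hence $f_2(n,k)\ge2mk$.

Now delete the $2k$ sets with $i=m$. Add the sets $P_m\cup F$, where $F$ runs over $\lfloor n/k\rfloor-(m-1)k$ pairwise disjoint $k$-subsets of $B\setminus(\Gamma_1\cup\dots\cup\Gamma_{m-1})$. Each new set meets every other member in $A$ and none in $B$. Hence $f_2(n,k)\ge\lfloor n/k\rfloor+(m-1)k$.

\subsection{An inequality for a single ordering}
Given a linear ordering of $A$ and non-empty sets $X,Y\subseteq A$, write $X<Y$ if all elements of $X$ precede all elements of $Y$. For $S,T\in\cS$ we abbreviate $S\cap A<T\cap A$ to $S<T$. Note that $S<T$ forces $S$ and $T$ to meet in $B$. For $y\in B$ let
$$
D_y:=\{(S,T)\in\cS_y\times\cS_y: S<T\},\qquad e_y:=|D_y|,
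$$
and let $p_y$ be the number of unordered pairs of distinct elements of $D_y$ that have the same first coordinate or the same second coordinate.

\begin{Lemma}\label{le:order}
For every linear ordering of $A$,
$$\sum_{y\in B}(e_y-p_y)\le k^2.$$
\end{Lemma}

\begin{proof}
List the members of $\cS$ twice, breaking ties arbitrarily. In the list $L_1,L_2,\dots$ their last elements in $A$ are non-decreasing, and in the list $R_1,R_2,\dots$ their first elements in $A$ are non-increasing. Then
\begin{equation}\label{eq:monotone}
L_i<R_j\quad\text{implies}\quad L_{i'}<R_{j'}\quad\text{for all } i'\le i,\ j'\le j.
\end{equation}
Let $t$ be the largest index with $L_t<R_t$. If there is no such index, then every $D_y$ is empty and there is nothing to prove. Put $\cL:=\{L_1,\dots,L_t\}$ and $\cR:=\{R_1,\dots,R_t\}$. By~\eqref{eq:monotone} and the maximality of $t$,
\begin{itemize}
\item[(a)] $S<T$ for all $S\in\cL$ and $T\in\cR$, and
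\item[(b)] if $S<T$, then $S\in\cL$ or $T\in\cR$.
\end{itemize}
For $y\in B$ let $l_y:=|\cL\cap\cS_y|$ and $r_y:=|\cR\cap\cS_y|$. Every member has $k$ points in $B$, so $\sum l_y=\sum r_y=kt$. By (a), each of the $t^2$ pairs in $\cL\times\cR$ has a common point in $B$, so $\sum l_yr_y\ge t^2$. Therefore
$$
\sum_{y\in B}(l_y+r_y-l_yr_y)\le2kt-t^2\le k^2.
$$
It remains to check that for each $y\in B$,
\begin{equation}\label{eq:local}
e_y-p_y\le l_y+r_y-l_yr_y.
\end{equation}

If $D_y=\emptyset$, then the left side is $0$ and (a) gives $l_yr_y=0$, so~\eqref{eq:local} holds.

Suppose that $D_y\ne\emptyset$. Then $l_y+r_y\ge1$ by (b). Restrict both lists to $\cS_y$, and identify $(S,T)\in D_y$ with the cell $(i,j)$, where $i$ is the position of $S$ in the first restricted list and $j$ is the position of $T$ in the second. By~\eqref{eq:monotone}, $D_y$ becomes a Young diagram. The cell $(i,j)$ is preceded by $j-1$ cells in its row and by $i-1$ cells in its column, so
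$$
e_y-p_y=\sum_{(i,j)\in D_y}(3-i-j).
$$
The cell $(1,1)$ contributes $1$, and no other cell contributes a positive amount. This proves~\eqref{eq:local} if $l_yr_y=0$. If $l_y,r_y\ge1$, then by (a) the diagram contains all cells with $2\le i\le l_y$ and $2\le j\le r_y$, and each of them contributes at most $-1$. Hence $e_y-p_y\le1-(l_y-1)(r_y-1)$, which is~\eqref{eq:local}.
\end{proof}

We use Lemma~\ref{le:order} in the following averaged form.

\begin{Lemma}\label{le:average}
Let $u>0$. Suppose that there is a random ordering of $A$ such that for every $y\in B$,
\begin{itemize}
\item[(i)] $\Pr(S<T)=u$ for all distinct $S,T\in\cS_y$, and
\item[(ii)] $\Pr(S<T,\ S<T')$ and $\Pr(T<S,\ T'<S)$ are at most $u/d(y)$ for all distinct $S,T,T'\in\cS_y$.
\end{itemize}
Then $|\cS|\le\dfrac nk+\dfrac{k}{2u}$.
\end{Lemma}

\begin{proof}
Let $y\in B$ have degree $d\ge1$. Then $\EE e_y=d(d-1)u$ and
$$\EE p_y\le2d\binom{d-1}{2}\frac ud=(d-1)(d-2)u.$$
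So $\EE(e_y-p_y)\ge2u(d-1)$, and this inequality is also true when $d=0$. By Lemma~\ref{le:order},
\[
k^2\ge2u\sum_{y\in B}(d(y)-1)=2u\,(k|\cS|-n).\qedhere
\]
\end{proof}

\subsection{Families with a transversal}
It was shown in~\cite{IKS} that a sufficiently large family has a member which meets all the others in the same base set. For such families the next lemma gives exactly the conjectured bound.

\begin{Lemma}\label{le:transversal}
If some $k$-element set $H\subseteq A$ meets every member of $\cS$, then
$$|\cS|\le\nk+(m-1)k.$$
\end{Lemma}

\begin{proof}
Choose a random subset $H_0$ with $\emptyset\ne H_0\subsetneq H$, where each particular $i$-element subset has probability $\binom ki/(2m-2)$. This is a probability distribution because $\sum_{i=1}^{k-1}\binom ki^2=2m-2$. Order $A$ by putting $H_0$ first, $A\setminus H$ next, and $H\setminus H_0$ last. Inside each of the three parts use an independent uniform random ordering. Since $\binom ki=\binom k{k-i}$, the distribution is invariant under reversing the ordering.

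Let $X,Y\subseteq A$ be disjoint sets, each meeting both $H$ and $A\setminus H$. Put $a:=|X\cap H|$ and $b:=|Y\cap H|$. Then $X<Y$ holds if and only if
$$
X\cap H\subseteq H_0,\qquad Y\cap H_0=\emptyset,\qquad\text{and}\qquad X\setminus H<Y\setminus H.
$$
As $a,b\ge1$, every subset of $H$ satisfying the first two conditions is non-empty and proper. By Vandermonde's identity, these two conditions hold with probability
$$
\frac1{2m-2}\sum_{i=a}^{k-b}\binom{k-a-b}{i-a}\binom{k}{k-i}=\frac1{2m-2}\binom{2k-a-b}{k-a}.
$$
The third condition is independent of $H_0$. Writing $u:=1/(2m-2)$, we obtain
\begin{equation}\label{eq:biased}
\Pr(X<Y)=u\binom{2k-a-b}{k-a}\Big/\binom{|X|+|Y|-a-b}{|X|-a}.
\end{equation}

We verify the conditions of Lemma~\ref{le:average}. Let $y\in B$ have degree $d\ge2$. The sets $S\cap A$ with $S\in\cS_y$ are pairwise disjoint $k$-sets and all meet $H$. So none of them equals $H$, and all meet $A\setminus H$. Formula~\eqref{eq:biased} with $|X|=|Y|=k$ gives (i).

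For (ii) take $X=S\cap A$ and $Y=(T\cup T')\cap A$. The $d-1$ members of $\cS_y\setminus\{S\}$ meet $H\setminus X$ in pairwise disjoint non-empty sets, so $k-a\ge d-1$. For $j\ge1$ we have $k-b+j\le k-1+j\le jk$. Therefore~\eqref{eq:biased} gives
$$
\frac{\Pr(X<Y)}{u}=\prod_{j=1}^{k-a}\frac{k-b+j}{2k-b+j}\le\prod_{j=1}^{k-a}\frac{j}{j+1}=\frac1{k-a+1}\le\frac1d.
$$
By reversal, the same bound holds for $\Pr(Y<X)$. Now Lemma~\ref{le:average} yields $|\cS|\le n/k+(m-1)k$, and we may round down.
\end{proof}

\subsection{Families without a transversal}
For a uniform random ordering of $A$ and pairwise disjoint $k$-sets $X,Y,Z\subseteq A$,
\begin{equation}\label{eq:uniform}
\Pr(X<Y)=\frac1{2m},\qquad \Pr(X<Y\cup Z)=\Pr(Y\cup Z<X)=\frac{\eps_k}{2m},
\end{equation}
where $\eps_k:=\binom{2k}{k}/\binom{3k}{k}$. We need the estimates
\begin{equation}\label{eq:eps}
k\eps_k\le1\ \ (k\ge2),\qquad (k+1)\eps_k\le1\ \ (k\ge3),\qquad (k^2-4)\eps_k\le2\ \ (k\ge4).
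\end{equation}
For $k\le5$ they follow from $\eps_2=\frac25$, $\eps_3=\frac5{21}$, $\eps_4=\frac{14}{99}$, and $\eps_5=\frac{12}{143}$. For $k\ge5$, passing from $k$ to $k+1$ multiplies each of $k$, $k+1$, and $k^2-4$ by less than $5/3$, while
$$
\frac{\eps_{k+1}}{\eps_k}=\frac{16k^2+16k+4}{27k^2+27k+6}\le\frac35.
$$
This proves~\eqref{eq:eps} by induction.

\begin{Lemma}\label{le:notransversal}
Suppose that all degrees in $B$ are at most $k$, and that every member of $\cS$ is disjoint in $A$ from some other member. Then $|\cS|\le2mk$.
\end{Lemma}

\begin{proof}
Given an ordering of $A$, fix a member $R$ whose first element in $A$ is as late as possible. Call $S\in\cS$ \emph{early} if $S<R$. By the choice of $R$, this happens whenever $S<T$ for some $T\in\cS$. For each early $S$ choose a point $y(S)\in S\cap R\cap B$. Let $h(S)$ be the number of early members $S'\ne S$ with $y(S')=y(S)$, and let $w(S):=1/(1+h(S))$. If $S$ is not early, put $h(S)=w(S)=0$.

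The members assigned to any one point of $R\cap B$ have total weight at most $1$, so $\sum_S w(S)\le k$. It is therefore enough to prove that, for a uniform random ordering,
\begin{equation}\label{eq:weight}
2m\,\EE w(S)\ge1\qquad\text{for every }S\in\cS.
\end{equation}

Fix $S$ and let $d$ be the largest degree of a point of $S\cap B$. By our assumptions $2\le d\le k$. Consider the events $S<T$ for the $d-1$ other members $T$ through such a point. Inclusion-exclusion and~\eqref{eq:uniform} give
$$
\alpha:=2m\Pr(S\text{ is early})\ge(d-1)-\binom{d-1}{2}\eps_k.
$$
Next, there are at most $k(d-1)(d-2)$ triples $(y,S',T)$ in which $y\in S\cap B$ and $S',T$ are distinct members of $\cS_y\setminus\{S\}$. Each $S'$ counted by $h(S)$ gives such a triple with $S<T$ and $S'<T$, namely $(y(S),S',R)$. Hence
$$
\beta:=2m\,\EE h(S)\le k(d-1)(d-2)\eps_k.
$$
We distinguish three cases.

\smallskip
---\enskip $d=2$. Here $h(S)=0$ always, so $2m\,\EE w(S)=\alpha\ge1$.

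\smallskip
---\enskip $d=3$. Every integer $h\ge0$ satisfies $\frac1{1+h}\ge1-\frac h2$, since $h(h-1)\ge0$. By~\eqref{eq:eps},
$$
2m\,\EE w(S)\ge\alpha-\frac\beta2\ge2-(k+1)\eps_k\ge1.
$$

---\enskip $d\ge4$. Every integer $h\ge0$ satisfies $\frac1{1+h}\ge\frac23-\frac h6$, since $(h-1)(h-2)\ge0$. By $d\le k$ and~\eqref{eq:eps},
$$
2m\,\EE w(S)\ge\frac{2\alpha}3-\frac\beta6\ge\frac{d-1}{6}\bigl(4-(k+2)(d-2)\eps_k\bigr)\ge\frac{d-1}{3}\ge1.
$$
This proves~\eqref{eq:weight}.
\end{proof}

\subsection{Proof of the upper bounds}
It remains to deal with families having large degrees in both base sets. The next lemma sharpens~\cite[Lemma~2.2]{FIS}, where the bound is $2k^3$. The improvement is needed only for $k=2,3$.

\begin{Lemma}\label{le:degrees}
If both $A$ and $B$ contain a point of degree greater than $k$, then $n\ge k(k+1)$ and $|\cS|\le k^3+1$.
\end{Lemma}

\begin{proof}
Let $x\in A$ and $y\in B$ have the largest degrees in their base sets, say $d(x)=p+1$ and $d(y)=q+1$ with $p,q\ge k$. The members of $\cS_x$ are pairwise disjoint in $B$, so $n\ge k(k+1)$.

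At most one member contains both $x$ and $y$. So we can choose a family $\cP$ of $p$ members containing $x$ but not $y$, and a family $\cQ$ of $q$ members containing $y$ but not $x$. The members of $\cP$ are pairwise disjoint in $B$ and avoid $y$, so a member of $\cQ$ meets at most $k-1$ of them in $B$. Likewise, a member of $\cP$ meets at most $k-1$ members of $\cQ$ in $A$. Thus $pq\le(k-1)(p+q)$, that is,
$$(p-k+1)(q-k+1)\le(k-1)^2.$$
Both factors are positive integers, so their sum is at most $(k-1)^2+1$. This gives $p+q\le k^2$. A fixed member of $\cS$ meets all the others, whence $|\cS|\le1+kp+kq\le k^3+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The lower bound in~\eqref{eq:exact} was shown in Section~\ref{ss:lower}. We prove both upper bounds for all $n\ge k$.

Note that $m\ge k^2-1$. Indeed, equality holds for $k=2$, and passing from $k$ to $k+1$ multiplies $m$ by more than $3$ and $k^2-1$ by less than $3$. So if Lemma~\ref{le:degrees} applies, then
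$$
|\cS|\le(k+1)+k(k^2-1)\le(k+1)+mk\le\min\left\{2mk,\ \nk+mk\right\},
$$
and both bounds hold.

Otherwise we may assume by symmetry that all degrees in $B$ are at most $k$. By~\eqref{eq:uniform} and $\eps_k\le1/k$, the uniform random ordering satisfies the conditions of Lemma~\ref{le:average} with $u=1/(2m)$. Hence $|\cS|\le n/k+mk$, which gives~\eqref{eq:alln}.

Finally, if for some $S\in\cS$ the set $S\cap A$ meets every member, then Lemma~\ref{le:transversal} gives $|\cS|\le\lfloor n/k\rfloor+(m-1)k$. If there is no such $S$, then Lemma~\ref{le:notransversal} gives $|\cS|\le2mk$. This completes the proof of~\eqref{eq:exact}.
\end{proof}

\subsection{Remarks}
Scott and Wilmer~\cite[Theorem~2.1]{SW} proved that if each edge of a $k$-uniform multihypergraph is disjoint from at least one and at most $s$ edges, then there are at most $s\binom{2k}{k}$ edges. This implies Lemma~\ref{le:notransversal} when all degrees in $B$ are at most $2$. In general it applies only with $s=k(k-1)$, which loses a factor $k-1$.

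The upper bound in~\cite{FIS} rests on an estimate for $k$-uniform matchings of sizes $d_1,\dots,d_t\ge2$, $t\ge2$, in which sets from different matchings always meet. It is conjectured there, after Lemma~2.1, that $\sum d_i(d_i-1)\le\binom{2k}{k}$ for all $k$. Our proof does not use this inequality, and for $k=3$ it is false: the four parallel classes of the affine plane of order $3$ give $24>20$.

We have not determined $f_2(n,k)$ for $n<mk^2$. For small $n$ the problem is related to finite planes and orthogonal Latin squares, see~\cite{IKS}.

\section{Higher powers}\label{sec:powers}

In this section we prove Theorem~\ref{th:powers}. Let $q:=\lfloor n/k\rfloor\ge1$ and let $\ZZ_q$ denote the integers modulo $q$.

\subsection{Families defined by linear forms}
Let $E$ be a set of linear forms in $r$ variables with integer coefficients. For $z\in\ZZ_q^r$ put $\chi_E(z):=1$ if no form of $E$ vanishes at $z$, and $\chi_E(z):=0$ otherwise. Clearly $\chi_E\chi_F=\chi_{E\cup F}$.

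\begin{Lemma}\label{le:forms}
Let $E_1,\dots,E_\ell$ be non-empty sets, each consisting of at most $k$ linear forms. If $\sum_i\chi_{E_i}(z)$ is odd for every non-zero $z\in\ZZ_q^r$, then $f_\ell(n,k)\ge q^r$.
\end{Lemma}

\begin{proof}
List the forms of $E_i$ as $\lambda_{i,1},\dots,\lambda_{i,k}$, with repetitions if necessary. Choose disjoint $n$-element sets $A_i\supseteq\{i\}\times[k]\times\ZZ_q$. For $x\in\ZZ_q^r$ define
$$
S_x:=\{(i,j,\lambda_{i,j}(x)): i\in[\ell],\ j\in[k]\}.
$$
Then $|S_x\cap A_i|=k$, and $S_x\cap S_{x'}\cap A_i=\emptyset$ if and only if $\chi_{E_i}(x-x')=1$. For $x\ne x'$ this happens for an odd number of indices $i$. So the $q^r$ sets $S_x$ are distinct and form an $\ell$-semi-intersecting family.
\end{proof}

\subsection{A construction for $\ell=5$}
Take variables $z_1,z_2,z_3$ and put $z_0:=0$. We identify the edge $ij$ ($i<j$) of the complete graph on $\{0,1,2,3\}$ with the form $z_j-z_i$. Partition the six edges into the classes
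$$
C_1:=\{03\},\qquad C_2:=\{01,23\},\qquad C_3:=\{02,13\},\qquad C_4:=\{12\},
$$
so that the three perfect matchings are $C_2$, $C_3$, and $C_1\cup C_4$. Define
$$
F_1:=C_1,\quad F_2:=C_1\cup C_2,\quad F_3:=C_2\cup C_3,\quad F_4:=C_3\cup C_4,\quad F_5:=C_4.
$$
Each $F_i$ consists of at most four forms.

\begin{Lemma}\label{le:K4}
The sum $\chi_{F_1}(z)+\dots+\chi_{F_5}(z)$ is odd for every non-zero $z\in\ZZ_q^3$.
\end{Lemma}

\begin{proof}
Let $M$ be the set of edges $ij$ with $z_i=z_j$. We have to show that $M$ meets an even number of the five sets $F_i$. Since $z_0,\dots,z_3$ are not all equal, $M$ is empty, a single edge, a perfect matching, or a triangle.

\smallskip
---\enskip If $M$ is empty, it meets none of the sets.

---\enskip If $M$ is a non-empty subset of one class $C_i$, it meets exactly $F_i$ and $F_{i+1}$.

---\enskip If $M=C_1\cup C_4$, it meets all the sets except $F_3$.

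---\enskip If $M$ is a triangle, it has exactly one edge in each perfect matching. So it meets $F_2$, $F_3$, $F_4$, and exactly one of $F_1$ and $F_5$.
\end{proof}

\subsection{Proof of the lower bound~\eqref{eq:powers}}
We combine copies of this construction by a product. For $a=0$ the argument reduces to the construction of~\cite[Section~4.2]{FIS}.

Divide $r:=3a+b$ variables into $a$ groups of size three and $b$ groups of size one. To each group of size three assign the function $1+\chi_{F_1}+\dots+\chi_{F_5}$ in its variables. To each single variable $z_j$ assign the function $1+\chi_{\{z_j\}}$. Each of these functions is even unless all variables of its group are zero; for the groups of size three this is Lemma~\ref{le:K4}. So their product is even at every non-zero $z\in\ZZ_q^r$.

Expanding the product by the rule $\chi_E\chi_F=\chi_{E\cup F}$, we can write it as
$$
1+\sum_{i=1}^{s}\chi_{E_i},\qquad\text{where } s=6^a2^b-1\ \text{ and }\ 1\le|E_i|\le4a+b.
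$$
For $s<i\le\ell$ let $E_i$ consist of the zero form, so that $\chi_{E_i}$ is identically $0$. Then $E_1,\dots,E_\ell$ satisfy the conditions of Lemma~\ref{le:forms}, and~\eqref{eq:powers} follows.

The case $a=1$, $b=0$, together with the upper bound in~\eqref{eq:old}, gives~\eqref{eq:cubic}. \qed

\medskip
For large fixed $k$, the order of magnitude of $f_\ell(n,k)$ is now known when $\ell\le6$. It remains open for $\ell\ge7$; for $\ell=7$ it lies between $n^3$ and $n^4$.

\end{document}
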